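\documentclass{amsart}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbf{e}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\I}{\mathfrak{I}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\asc}{asc}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\amaj}{amaj}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[$\s$-Eulerian polynomials in the upper half-plane]
{The $\s$-Eulerian polynomials have no root in the upper half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Savage and Visontai proved that the ascent polynomial of the $\s$-inversion
sequences is real-rooted for every sequence $\s$ of positive integers. We give
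a short proof by plane geometry. Evaluated at a single nonreal point, their
recurrence moves a sum of vectors steadily counterclockwise and never lets it
vanish. The proof uses neither compatible nor interlacing polynomials, and it
quotes no theorem about roots. It also covers the $(p,q)$-analogs.
\end{abstract}

\maketitle

\section{Introduction}

Let $\s=(s_1,s_2,\dotsc)$ be a sequence of positive integers. Following Savage
and Schuster \cite{SS}, we call the elements of
\[
\I_n^{(\s)}=\{0,\dotsc,s_1-1\}\times\dotsb\times\{0,\dotsc,s_n-1\}
\]
\emph{$\s$-inversion sequences}. Put $e_0=0$ and $s_0=1$. For
$\e=(e_1,\dotsc,e_n)\in\I_n^{(\s)}$, let
\[
\Asc\e=\Bigl\{\,0\le j<n \Bigm| \frac{e_j}{s_j}<\frac{e_{j+1}}{s_{j+1}}\Bigr\}
\]
be the set of \emph{ascents} of $\e$, and let $\asc\e$ be its size. Counting
by ascents gives the \emph{$\s$-Eulerian polynomial}
\[
E_n^{(\s)}(x)=\sum_{\e\in\I_n^{(\s)}}x^{\asc\e}.
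\]

The choice $\s=(1,2,3,\dotsc)$ yields the classical Eulerian polynomials
\cite[Lemma~1]{SS}, whose real-rootedness goes back to Frobenius \cite{Fro}.
Other choices count descents in signed and colored permutations, and in general
$E_n^{(\s)}(x)$ is the $h^*$-polynomial of the $\s$-lecture hall polytope (see
\cite{SS} and \cite[Sections~3 and~4]{SV}).

\medskip
Our purpose is to give a simpler proof of the following theorem.

\begin{thm}[Savage--Visontai {\cite[Theorem~1.1]{SV}}]\label{thm:main}
For every sequence $\s$ of positive integers and every $n\ge1$, all roots of
$E_n^{(\s)}(x)$ are real.
\end{thm}

The earlier proofs known to us split $E_n^{(\s)}(x)$ according to the value of
$e_n$, and show that a recurrence for the pieces preserves a condition on their
roots. In \cite{SV} the condition is compatibility, and the induction step is a
case analysis resting on a theorem of Chudnovsky and Seymour \cite{CS}.
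Br\"and\'en \cite[Theorem~8.5 and Corollary~8.7]{Br15} characterizes the
matrices that preserve interlacing sequences, and then checks the $2\times2$
submatrices of the recurrence. Yang and Zhang \cite{YZ} also work with
interlacing, and relate the step to a matrix criterion of Fisk \cite{Fisk}.
Later generalizations \cite{BL,JM} quote this step as a tool.

In Section~\ref{sec:main} we keep the recurrence but apply it to complex
numbers, namely the values of the pieces at one point $z$ of the upper
half-plane. The closest earlier idea is due to Fisk \cite[Section~3.14]{Fisk}.
He observed that the values of mutually interlacing polynomials at such a point
lie in a half-plane in counterclockwise order, and he used this to study real
matrices that preserve interlacing. Our contribution is to show that this
picture, with the half-plane narrowed to an angle of size $\arg z$, is an
induction hypothesis by itself. No theory of real-rooted polynomials is then
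needed, and there are no cases to distinguish. The induction step reduces to
the inequality $(a+1)(b+1)>ab$ for $a,b\ge0$.

The whole proof is in Subsections~\ref{sub:rec}--\ref{sub:proof}.
Subsection~\ref{sub:inter} recovers interlacing as a consequence. In
Section~\ref{sec:q} we add positive weights and obtain the $(p,q)$-analogs
of \cite{SV}.

\section{The main result}\label{sec:main}

We first recall the recurrence, then prove one lemma about vectors in the
plane, and finally combine the two. The sequence $\s$ is fixed and is dropped
from the notation.

\subsection{A recurrence for the $\s$-Eulerian polynomial}\label{sub:rec}

For $0\le i<s_n$, let $E_{n,i}(x)$ be the sum of $x^{\asc\e}$ over those
$\e\in\I_n$ with $e_n=i$, so that $E_n=\sum_i E_{n,i}$. The empty sequence
gives $E_{0,0}=1$. The following is \cite[Lemma~2.1]{SV}, and we include its
proof.

\begin{lem}\label{lem:rec}
Let $n\ge0$ and $0\le i<s_{n+1}$, and put $t_i=\lceil i s_n/s_{n+1}\rceil$.
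Then
\[
E_{n+1,i}(x)=x\sum_{0\le h<t_i}E_{n,h}(x)+\sum_{t_i\le h<s_n}E_{n,h}(x).
\]
\end{lem}

\begin{proof}
Appending $i$ to a sequence with $e_n=h$ creates a new ascent exactly when
$h/s_n<i/s_{n+1}$, that is, when $h<t_i$.
\end{proof}

\subsection{Fans of complex numbers}\label{sub:fan}

All arguments of complex numbers are taken in $[0,2\pi)$. Fix $z$ with
$\im z>0$, and put $\theta=\arg z$, so that $0<\theta<\pi$. A nonempty list
$(v_0,\dotsc,v_{m-1})$ of \emph{nonzero} complex numbers is a \emph{fan} if,
after a common rotation about the origin,
\begin{equation}\label{eq:fan}
0\le\arg v_0\le\arg v_1\le\dotsb\le\arg v_{m-1}\le\theta.
\end{equation}
A fan remains a fan if some entries are omitted or are repeated in place.

\begin{lem}\label{lem:fan}
If $(v_0,\dotsc,v_{m-1})$ is a fan, then so is $(w_0,\dotsc,w_m)$, where
\[
w_k=z\sum_{0\le h<k}v_h+\sum_{k\le h<m}v_h .
\]
\end{lem}

\begin{proof}
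Rotating the $v_h$ rotates the $w_k$ by the same angle, so we may assume
\eqref{eq:fan}. Since $2\theta<2\pi$, the arguments weakly increase along the
list
\[
v_0,\ \dotsc,\ v_{m-1},\ zv_0,\ \dotsc,\ zv_{m-1}.
\]
Fix $0\le k<m$, and let $u$ be the sum of the $m-1$ terms listed strictly
between $v_k$ and $zv_k$. These terms lie in the sector running
counterclockwise from $v_k$ to $zv_k$. This sector has angle $\theta<\pi$, so
it consists of the nonnegative combinations of $v_k$ and $zv_k$. Hence
$u=(a+bz)v_k$ for some real $a,b\ge0$, and
\[
w_k=v_k+u=\bigl((a+1)+bz\bigr)v_k,\qquad
w_{k+1}=u+zv_k=\bigl(a+(b+1)z\bigr)v_k .
\]
Both numbers lie in the same sector, and
\[
\im\bigl(\overline{w_k}\,w_{k+1}\bigr)
=\bigl((a+1)(b+1)-ab\bigr)\,|v_k|^2\,\im z>0 .
\]
So they are nonzero, and $\arg w_k<\arg w_{k+1}$.

Thus $0\le\arg w_0<\dotsb<\arg w_m<2\pi$. As $w_m=zw_0$, this forces
$\arg w_m-\arg w_0=\theta$. Rotating $w_0$ onto the positive real axis shows
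that $(w_0,\dotsc,w_m)$ is a fan.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sub:proof}

\begin{proof}
Fix $z$ with $\im z>0$. We show by induction that
\[
V_n=\bigl(E_{n,0}(z),\dotsc,E_{n,s_n-1}(z)\bigr)
\]
is a fan for all $n\ge0$. This holds for $V_0=(1)$. If $V_n$ is a fan, then
Lemma~\ref{lem:fan} turns it into a fan $(w_0,\dotsc,w_{s_n})$. By
Lemma~\ref{lem:rec} we have $V_{n+1}=(w_{t_0},w_{t_1},\dotsc)$, where
$0\le t_0\le t_1\le\dotsb\le s_n$. So $V_{n+1}$ is a fan.

For each $n$, the value $E_n(z)=w_0$ is an entry of a fan, and is therefore
nonzero. Hence $E_n$ has no root in the upper half-plane. Its coefficients are
real, so it has none in the lower half-plane either.
\end{proof}

\begin{example}
Take $\s=(1,3,5)$ and $z=\ii=\sqrt{-1}$. Then $V_2=(1,\ii,\ii)$ and
\[
(w_0,w_1,w_2,w_3)=(1+2\ii,\ 3\ii,\ -1+2\ii,\ -2+\ii),
\]
with arguments close to $63^\circ$, $90^\circ$, $117^\circ$ and $153^\circ$.
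The next fan is $V_3=(w_0,w_1,w_2,w_2,w_3)$. Its sum $-3+10\ii$ is the value at
$\ii$ of $E_3(x)=1+10x+4x^2$.
\end{example}

\begin{rem}
Counterclockwise order within a half-plane would not be enough for
Lemma~\ref{lem:fan}. For $z=\ii$ and $(v_0,v_1)=(1,-3+\ii)$, the step from
$w_0=-2+\ii$ to $w_1=-3+2\ii$ is clockwise.
\end{rem}

\subsection{Connection to interlacing}\label{sub:inter}

Although the proof does not use interlacing, it implies the interlacing
properties found in \cite[Section~2.4]{SV}. For a real-rooted polynomial $f$,
let $N_f(t)$ be the number of its roots greater than $t$, counted with
multiplicity. We say that $f$ \emph{interlaces} a real-rooted polynomial $g$ if
$0\le N_g(t)-N_f(t)\le1$ for all real $t$. This means that their roots weakly
alternate, the largest belonging to $g$. The passage from arguments to roots
below is the classical one behind the Hermite--Biehler theorem.

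\begin{cor}
Let $n\ge1$. Then $E_{n,i}$ interlaces $E_{n,j}$ for $0\le i\le j<s_n$, and
$E_n$ interlaces $E_{n+1}$.
\end{cor}

\begin{proof}
Let $(f,g)$ be either pair. By Subsection~\ref{sub:proof}, neither polynomial
vanishes in the upper half-plane, so both are real-rooted. Moreover
$\arg(g(z)/f(z))\in[0,\pi]$ there. For the first pair, this holds because $V_n$
is a fan. For the second, $E_n(z)=E_{n+1,0}(z)$ is the first entry of the fan
$V_{n+1}$, and $E_{n+1}(z)$ is its sum.

Summing over roots with multiplicity, put
\[
\Phi(z)=\sum_{g(\rho)=0}\arg(z-\rho)-\sum_{f(\rho)=0}\arg(z-\rho).
\]
This function is continuous on the upper half-plane. Since $f$ and $g$ have
positive leading coefficients, it is congruent to $\arg(g(z)/f(z))$ modulo
$2\pi$. By connectedness, its values lie in a single interval
$[2\pi k,2\pi k+\pi]$ with $k$ an integer. As $z$ tends to a real number $t$
that is not a root of $fg$, the value $\Phi(z)$ tends to
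$\pi(N_g(t)-N_f(t))$. Taking $t$ large shows that $k=0$. So
$0\le N_g(t)-N_f(t)\le1$ away from the roots, and hence everywhere by right
continuity.
\end{proof}

\begin{rem}
Two features of the proof of Lemma~\ref{lem:fan} have known counterparts for
interlacing sequences with nonnegative coefficients. The doubled list
corresponds to passing from $(f_0,\dotsc,f_{m-1})$ to
$(f_1,\dotsc,f_{m-1},xf_0)$; see \cite[Section~3]{AW}. Comparing only neighbors
and the two ends corresponds to \cite[Lemma~2.3]{Br06}. For arguments of
complex numbers, both facts are immediate.
\end{rem}

\section{$(p,q)$-analogs of $\s$-Eulerian polynomials}\label{sec:q}

The definition of a fan involves neither $|z|$ nor the lengths of the entries.
We may therefore insert positive weights at every step of the induction.

\begin{thm}\label{thm:weights}
Fix $n\ge1$. Let $c_0,\dotsc,c_{n-1}$ be positive real numbers, and let
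$d_j(i)>0$ for $1\le j\le n$ and $0\le i<s_j$. Then all roots of
\[
R(x)=\sum_{\e\in\I_n}x^{\asc\e}\prod_{j\in\Asc\e}c_j\prod_{j=1}^n d_j(e_j)
\]
are real.
\end{thm}

\begin{proof}
For $0\le k\le n$, let $R_{k,i}(x)$ be the corresponding sum over the sequences
$\e\in\I_k$ with $e_k=i$. Then $R_{0,0}=1$. As in Lemma~\ref{lem:rec}, for
$k<n$ and $t_i=\lceil i s_k/s_{k+1}\rceil$ we have
\[
R_{k+1,i}(z)=d_{k+1}(i)\Bigl(c_kz\sum_{0\le h<t_i}R_{k,h}(z)
+\sum_{t_i\le h<s_k}R_{k,h}(z)\Bigr).
\]
Let $\im z>0$. The numbers $z$ and $c_kz$ have the same argument, so they
define the same fans. Applying Lemma~\ref{lem:fan} with $c_kz$ in place of $z$,
we find by induction that $(R_{k,i}(z))_i$ is a fan for every $k\le n$. The sum
$R(z)$ of the last fan is nonzero, again by Lemma~\ref{lem:fan}. Since $R$ has
real coefficients, it has no nonreal root.
\end{proof}

Write $\amaj\e=\sum_{j\in\Asc\e}(n-j)$.

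\begin{cor}[Savage--Visontai {\cite[Section~5]{SV}}]
For real $p,q>0$, the polynomials
\[
\sum_{\e\in\I_n}x^{\asc\e}q^{\amaj\e}p^{e_1+\dotsb+e_n}
\qquad\text{and}\qquad
\sum_{\sigma\in\mathfrak S_n}x^{\des\sigma}q^{\maj\sigma}
\]
are real-rooted. Here $\des\sigma$ and $\maj\sigma$ are the number and the sum
of the indices $j$ with $\sigma_j>\sigma_{j+1}$.
\end{cor}

\begin{proof}
For the first polynomial, take $c_j=q^{n-j}$ and $d_j(i)=p^i$ in
Theorem~\ref{thm:weights}. For the second, let $\s=(1,2,\dotsc,n)$. Setting
$e_j=|\{h<j\mid\sigma_h>\sigma_j\}|$ gives the usual bijection from
$\mathfrak S_n$ to $\I_n$, under which $\sigma_j>\sigma_{j+1}$ exactly when
$j\in\Asc\e$ \cite[Lemma~1]{SS}. Now take $c_j=q^j$ and $d_j(i)=1$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:weights} is also within reach of the method of
\cite[Section~5]{SV}. For permutations, the freedom to choose the $c_j$ is the
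same-phase stability proved by Alexandersson and Nabawanda \cite{AN}.
\end{rem}

\end{document}
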